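\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Solid amoebas and symmetric polygons]{Solid amoebas with a centrally symmetric Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper is concerned with a question of Passare and Rullg\aa rd on the topology of amoebas. The \emph{amoeba} of a complex Laurent polynomial $f$ in $n$ variables is the image of its zero set in $(\C^*)^n$ under $z\mapsto(\log|z_1|,\ldots,\log|z_n|)$ (see \cite{GKZ}). The complement of the amoeba has a connected component for each vertex of the Newton polytope $\Delta$ of $f$, and the amoeba is \emph{solid} if there are no others. The polynomial is \emph{maximally sparse} if all its exponents are vertices of $\Delta$. The question is whether maximally sparse polynomials have solid amoebas (\cite{AIM}, see also \cite{Kra}). We prove that the answer is yes
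\begin{itemize}
\item if $\Delta$ is a centrally symmetric polygon, with any number of vertices, and more generally if the vertices of $\Delta$ are among those of such a polygon;
\item if $f$ has at most $\dim\Delta+3$ terms, in any number of variables.
\end{itemize}
For centrally symmetric polygons we also determine, from the moduli of the terms of $f$ alone, in which component a given point outside the amoeba lies. We do not decide the question for arbitrary polygons with six or more vertices.

The answer is known to be yes if $\Delta$ is a simplex (\cite{FPT}, \cite{TdW}). For polytopes with $n+2$ vertices, Passare and Rullg\aa rd showed that the tropical hypersurface of $f$ lies in the amoeba, and Passare suggested on these grounds that the amoeba is solid (see \cite{AIM} and \cite{PR}). Two preprints of Nisse announce an affirmative answer for all polytopes (\cite{Nis07}, \cite{Nis26}). That statement is too strong, as the example in Section \ref{sec-limits} shows, and we make no use of these preprints.

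The question can be phrased as one about trigonometric polynomials. Let $\T^n=\{|z_1|=\ldots=|z_n|=1\}$. If $f$ has no zeros on $\T^n$, its winding numbers along the coordinate circles form the \emph{winding vector} $\nu(f)\in\Z^n$, and we have to show that $\nu(f)$ is a vertex of $\Delta$. This is clear if one term of $f$ is larger in modulus than all the others together. For a simplex nothing else can happen, but already for a square no such term need exist.

\begin{example}
The polynomial
\[
f=(4+3z_1)(4+3z_2)=16+12z_1+9z_1z_2+12z_2
\]
has no zeros on $\T^2$, and $\nu(f)=(0,0)$. Give each vertex of the square the squared modulus of its coefficient as a mass. In cyclic order the masses are $256,144,81,144$, and their sum is $625$. The vertex $(0,0)$ carries less than half of this sum. However, together with either of its neighbours it carries more than half, and it is the only vertex with this property. We will see in Section \ref{sec-winding} that the analogous rule holds for every centrally symmetric polygon.
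\end{example}

We recall the relation between amoebas and winding vectors in Section \ref{sec-amoebas}. In Section \ref{sec-zeros} we consider the common zeros of $f$ and its reflection $f^*$ in $(\C^*)^2$. Those outside $\T^2$ come in pairs. If a polynomial $P$ vanishes at one point of each pair and at the zeros on $\T^2$, then $PP^*$ lies in the ideal of $f$ and $f^*$. As $f$ is maximally sparse, this allows us to compute the norm of $P$ from coefficients on the boundary of a polygon.

In Section \ref{sec-winding} we use the positivity of this norm twice. For $P$ supported on translates of $\Delta$, it diagonalises the Schur--Cohn form of $f$ and expresses $\nu(f)$ as a signed sum of edges of $\Delta$. For $P$ supported on $\Delta$ itself, it bounds the number of changes of these signs by the number of zeros of $f$ on $\T^2$. The outcome is Theorem \ref{thm-winding}. In Section \ref{sec-solid} we deduce our main result, Theorem \ref{thm-solid}, by projecting polytopes to the plane.

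The use of Hermitian forms to locate roots is classical (see \cite{KN}). The common zeros of $f$ and $f^*$, and factorisations of the Schur--Cohn form, also appear in the theory of polynomials without zeros on the bidisc or on one of its faces (\cite{GW}, \cite{Kne}, \cite{GIK}). There the polygon is a rectangle and the winding vector lies on its boundary by assumption. Our computation of the norm is related to the construction of cubature formulas from common zeros of orthogonal polynomials (see e.g.\ \cite{Mol}).

\section{Amoebas and their relation to winding vectors}\label{sec-amoebas}

We collect the facts about amoebas that we need, and refer to \cite{FPT} for details.

Let $f=\sum a_vz^v$ have no zeros on $\T^n$. For $m\in\Z^n$ and $z\in\T^n$, the loop
\[
t\longmapsto f(t^mz)=f(t^{m_1}z_1,\ldots,t^{m_n}z_n),\qquad |t|=1,
\]
has winding number $\langle m,\nu(f)\rangle$. The vector $\nu(f)$ does not change under homotopies without zeros on $\T^n$.

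If $x\in\R^n$ lies outside the amoeba of a Laurent polynomial $f$, the winding vector of $f(e^{x_1}z_1,\ldots,e^{x_n}z_n)$ is called the \emph{order} of $x$. By \cite{FPT}, the order defines an injection from the set of components of the complement of the amoeba to $\Delta\cap\Z^n$, and every vertex of $\Delta$ is in the image. Rescaling the variables does not affect the exponents. Hence all maximally sparse polynomials with Newton polytope $\Delta$ have solid amoebas if and only if $\nu(f)$ is a vertex whenever such a polynomial $f$ has no zeros on $\T^n$.

\begin{lemma}\label{lem-face}
Let $f$ have Newton polytope $\Delta$ and no zeros on $\T^n$.
\begin{enumerate}
\item[(a)] If $\pi:\Z^n\to\Z^2$ is linear, then $\sum a_vz^{\pi(v)}$ has no zeros on $\T^2$, and its winding vector is $\pi(\nu(f))$.
\item[(b)] If $\nu(f)$ lies in a face $\Gamma$ of $\Delta$, then $f_\Gamma=\sum_{v\in\Gamma}a_vz^v$ has no zeros on $\T^n$, and $\nu(f_\Gamma)=\nu(f)$.
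\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial in (a) is the composition of $f$ with the homomorphism $\T^2\to\T^n$ dual to $\pi$.

For (b), choose $m\in\Z^n$ such that $\langle m,\cdot\rangle$ attains its maximum $h$ on $\Delta$ exactly on $\Gamma$. For $z\in\T^n$, the function $t^{-h}f(t^mz)$ is a polynomial in $1/t$ with constant term $f_\Gamma(z)$. Its winding number on $|t|=1$ is zero, so it has no zeros with $|1/t|\le1$. Letting $1/t$ run from $1$ to $0$, we get a homotopy without zeros from $f$ to $f_\Gamma$.
\end{proof}

\section{The common zeros of a polynomial and its reflection}\label{sec-zeros}

In this section and the next, $\Delta\subset\R^2$ is a convex lattice polygon with $\Delta=-\Delta$, and $N$ is its Euclidean area. We number its vertices $v_j$ anticlockwise, with $j\in\Z/2k\Z$ and $k\ge2$, so that $v_{j+k}=-v_j$. We write $E_j=[v_j,v_{j+1}]$ for the edges, $e_j=v_{j+1}-v_j$ for the edge vectors, and $\ell_j$ for their lattice lengths.

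For $M\subset\R^2$, let $V(M)$ be the space of Laurent polynomials with exponents in $M\cap\Z^2$. The \emph{reflection} of $P=\sum p_mz^m$ is $P^*=\sum\overline{p_m}z^{-m}$. Thus
\[
P^*(z)=\overline{P(\iota z)},\qquad\text{where }\ \iota(z_1,z_2)=(1/\bar z_1,1/\bar z_2).
\]
The constant term of $PP^*$ is $\|P\|^2=\sum|p_m|^2$.

We consider a polynomial $f=\sum_ja_jz^{v_j}$. Its reflection is $f^*=\sum_j\overline{a_{j+k}}\,z^{v_j}$. We put the two coefficients at $v_j$ into a vector
\[
A_j=(a_j,\overline{a_{j+k}})\in\C^2.
\]
With $[A,B]$ denoting the determinant of $A,B\in\C^2$, we set
\[
D_j=[A_j,A_{j+1}],\qquad d_j=[A_j,A_{j+k}]=|a_j|^2-|a_{j+k}|^2,\qquad X_j=\sum_{i=j+1}^{j+k}d_i.
\]
The edges $E_j$ and $E_{j+k}$ separate the vertices into two halves, and $X_j$ is the difference of the masses $\sum|a_i|^2$ of these halves. We have
\begin{equation}\label{eq-X}
d_{j+k}=-d_j,\qquad X_{j+k}=-X_j,\qquad X_j-X_{j-1}=-2d_j.
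\end{equation}

\subsection{Generic polynomials}

\begin{definition}
We call $f$ \emph{generic} if all the numbers $a_j$, $D_j$, $d_j$, $X_j$ are non-zero and the curves $f=0$ and $f^*=0$ meet transversally in $(\C^*)^2$. In this case we denote their intersection by $Z$, and we set $\varepsilon_j=\sgn X_j$.
\end{definition}

\begin{remark}\label{rem-generic}
Generic polynomials are dense. Each of the numbers in the definition is a non-zero polynomial in the real and imaginary parts of the $a_j$. By Bertini's theorem, transversality holds on a non-empty Zariski open set of pairs $(g,g')$ of polynomials with exponents among the $v_j$. The pairs $(f,f^*)$ are the fixed points of an antilinear involution of the space of all pairs, so no non-zero complex polynomial vanishes on an open set of them.
\end{remark}

For generic $f$, the involution $\iota$ acts on $Z$. Its fixed points form the set $Z_0$ of zeros of $f$ on $\T^2$. We choose a set $Z_+$ containing one point of each of the other orbits. If $P$ and $Q$ vanish on $Z_+\cup Z_0$, then $PQ^*$ vanishes on $Z$.

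\begin{lemma}\label{lem-noether}
Let $f$ be generic. Then $\#Z=2N$, and every $G\in V(2\Delta)$ which vanishes on $Z$ has the form $G=qf+q'f^*$ with $q,q'\in V(\Delta)$.

Let $q_j$ and $q_j'$ be the coefficients of $q$ and $q'$ at $v_j$, and define linear forms on $\C^2$ by $y_j(B)=q_jB_1+q'_jB_2$. Then the coefficients of $G$ at $2v_j$, at $v_j+v_{j+1}$ and at $0$ are, respectively,
\begin{equation}\label{eq-coeff}
y_j(A_j),\qquad y_{j+1}(A_j)+y_j(A_{j+1}),\qquad\sum_{j=1}^{2k}y_j(A_{j+k}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the toric surface of $\Delta$, with its ample line bundle $L$. Then $H^0(L)=V(\Delta)$, $H^0(L^{\otimes2})=V(2\Delta)$, $L\cdot L=2N$ and $H^1(\mathcal O_\Sigma)=0$ (see \cite{CLS}). Since $D_j\ne0$, the restrictions of $f$ and $f^*$ to the toric divisor of $E_j$ span the same space as $z^{v_j}$ and $z^{v_{j+1}}$, so they have no common zero. The common zero scheme of $f$ and $f^*$ on $\Sigma$ is therefore the reduced scheme $Z$, and $\#Z=2N$. The Koszul sequence
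\[
0\longrightarrow\mathcal O_\Sigma\longrightarrow L\oplus L\longrightarrow\mathcal I_Z\otimes L^{\otimes2}\longrightarrow0
\]
is exact, and it remains exact on global sections. This gives $q$ and $q'$.

Now let $m\in\Delta$ and let $v_i$ be a vertex. The equation $m+v_i=2v_j$ forces $m=v_i=v_j$. The equation $m+v_i=v_j+v_{j+1}$ forces both summands to lie on $E_j$, so that $\{m,v_i\}=\{v_j,v_{j+1}\}$. Finally, $m+v_i=0$ means $m=v_{i+k}$. As all exponents of $f$ and $f^*$ are vertices, (\ref{eq-coeff}) follows.
\end{proof}

\subsection{Lattice points in translates of the polygon}

Central symmetry guarantees that there are enough polynomials vanishing on $Z_+$. The reason is the known fact that the lattice translates of $\Delta$ form a multiple tiling of the plane (cf.\ \cite{Bol}). We need it in the following form.

\begin{lemma}\label{lem-count}
Assume that $s\in\R^2$ lies in $\Z^2+\R e_j$ for exactly one $j\in\{0,\ldots,k-1\}$. Then the lattice points on the boundary of $\Delta+s$ lie in the relative interiors of $E_j+s$ and $E_{j+k}+s$, and $\dim V(\Delta+s)=N+\ell_j$.
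\end{lemma}

\begin{proof}
The first claim holds because $s\notin\Z^2$, and because $E_i+s$ can meet $\Z^2$ only if $s\in\Z^2+\R e_i$. Each of the two edges contains exactly $\ell_j$ lattice points. If we move $s$ slightly off its line, to either side, then $\Delta+s$ loses the lattice points of exactly one of them. It follows that $\#((\Delta+s')\cap\Z^2)$ has the same value for all $s'$ outside the lines $\Z^2+\R e_i$. This value equals its mean over $\R^2/\Z^2$, which is $N$.
\end{proof}

\section{The winding vector for a centrally symmetric polygon}\label{sec-winding}

\subsection{The Schur--Cohn form}

We start with a version of the classical theorem of Schur and Cohn in one variable (see \cite{KN}).

\begin{lemma}\label{lem-SC}
Let $g(\zeta)$ be a Laurent polynomial with lowest exponent $-\rho$ and highest exponent $\rho$, such that $g$ and $g^*$ have no common zero in $\C^*$. On the span of any $2\rho$ consecutive powers of $\zeta$,
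\[
\beta(p,q)=\sum_{g(\alpha)=0}\Res_{\zeta=\alpha}\frac{p\,q^*}{g\,g^*}\,\frac{d\zeta}{\zeta}
\]
is a Hermitian form with $\rho+\nu(g)$ positive and $\rho-\nu(g)$ negative squares.
\end{lemma}

\begin{proof}
The differential is regular at $0$ and $\infty$, so the sum of its residues at the zeros of $g^*$ is $-\beta(p,q)$. For a rational function $R$, the conjugate of $\Res_\alpha R\,d\zeta/\zeta$ is $-\Res_{1/\bar\alpha}R^*\,d\zeta/\zeta$. Thus $\beta$ is Hermitian.

By assumption $g$ has no zeros on the unit circle. Write $g=\zeta^{-\rho}g_+g_-$, where the polynomial $g_+$ has its roots inside the circle and $g_-$ has its roots outside. Then $\deg g_\pm=\rho\pm\nu(g)$. We may take the powers to be $1,\ldots,\zeta^{2\rho-1}$. If $p=g_-p_1$ with $\deg p_1<\deg g_+$, the residue theorem inside the circle shows that $\beta(p,p)$ is the mean of $|p_1/g_+|^2$ on the circle. If $p=g_+p_2$ with $\deg p_2<\deg g_-$, the residue theorem outside the circle shows that $\beta(p,p)$ is minus the mean of $|p_2/g_-|^2$. So we have a positive and a negative definite subspace of the stated dimensions.
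\end{proof}

\subsection{A formula for the winding vector}

\begin{proposition}\label{prop-formula}
If $f$ is generic and has no zeros on $\T^2$, then
\[
\nu(f)=\frac12\sum_{j=0}^{k-1}\varepsilon_je_j.
\]
\end{proposition}

Note that $\varepsilon_{j+k}e_{j+k}=\varepsilon_je_j$, so the sum may be taken over any $k$ consecutive indices.

\begin{proof}
It suffices to compare the values of the two sides under all primitive linear forms which are not constant on any edge. After a change of coordinates in $SL(2,\Z)$, we may thus assume that $\Delta$ has no vertical edge, and compare first coordinates. We number the vertices so that $v_0$ is the leftmost and $v_k$ the rightmost one, with first coordinates $-\rho$ and $\rho$. The first coordinates $n_j$ of $e_0,\ldots,e_{k-1}$ are positive, and their sum is $2\rho$.

Fix an irrational number $\sigma$. We call $\tau\in[0,1)$ \emph{special of type} $j\in\{0,\ldots,k-1\}$ if $(\sigma,\tau)\in\Z^2+\R e_j$. There are $n_j/\ell_j$ special values of type $j$. No value has two types, since two non-parallel lattice lines meet in a rational point. For special $\tau$ of type $j$ we set
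\[
W_\tau=\{P\in V(\Delta+(\sigma,\tau))\;|\;P\text{ vanishes on }Z_+\}.
\]
As $\#Z_+=N$, Lemma \ref{lem-count} gives $\dim W_\tau\ge\ell_j$.

If $w\in\C^*$ is not the second coordinate of a point of $Z$, we define
\[
\beta_w(P,Q)=\sum_{f(\alpha,w)=0}\Res_{z_1=\alpha}\frac{PQ^*}{ff^*}(z_1,w)\,\frac{dz_1}{z_1}.
\]
Whenever $PQ^*=qf+q'f^*$ with Laurent polynomials $q$ and $q'$, we have
\begin{equation}\label{eq-res}
\beta_w(P,Q)=-\big(\Res_{z_1=0}+\Res_{z_1=\infty}\big)\,\frac{q'}{f}(z_1,w)\,\frac{dz_1}{z_1}.
\end{equation}

We first show that
\begin{equation}\label{eq-diag}
\beta_w(P,P)=\|P\|^2/X_j\qquad\text{for }P\in W_\tau\text{ with }\tau\text{ of type }j.
\end{equation}
We apply Lemma \ref{lem-noether} to $G=PP^*$. A difference of two points of $\Delta+(\sigma,\tau)$ lies on a face of $2\Delta$ only if the first point lies on the corresponding face of $\Delta+(\sigma,\tau)$. By Lemma \ref{lem-count}, $G$ therefore has no term at any $2v_i$, and no term at $v_i+v_{i+1}$ unless $i\in\{j,j+k\}$. The first fact gives $y_i=t_i[\,\cdot\,,A_i]$ for some $t_i\in\C$, and in particular $q_i'=-t_ia_i$. By (\ref{eq-coeff}), the coefficient of $G$ at $v_i+v_{i+1}$ is then $(t_{i+1}-t_i)D_i$. So the second fact gives
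\[
t_{j+1-k}=\ldots=t_j,\qquad t_{j+1}=\ldots=t_{j+k}.
\]
The constant term of $G$ is
\[
\|P\|^2=-\sum_{i=1}^{2k}t_id_i=(t_j-t_{j+1})X_j.
\]
On the other hand, $q'/f$ takes the value $q'_0/a_0=-t_0$ at $z_1=0$ and the value $q_k'/a_k=-t_k$ at $z_1=\infty$. Hence (\ref{eq-res}) gives $\beta_w(P,P)=t_0-t_k=t_j-t_{j+1}$, which proves (\ref{eq-diag}).

Next we show that
\begin{equation}\label{eq-orth}
\beta_w(P,Q)=0\qquad\text{for }P\in W_\tau,\ Q\in W_{\tau'},\ \tau\ne\tau'.
\end{equation}
The product $PQ^*$ vanishes on $Z$. By transversality it lies in the ideal generated by $f$ and $f^*$ in the ring of Laurent polynomials. The lowest and highest coefficients of $f$ with respect to $z_1$ are monomials in $w$, so (\ref{eq-res}) shows that $\beta_w(P,Q)$ is a Laurent polynomial in $w$.

Let $w$ tend to $0$ or to $\infty$. By the Newton--Puiseux theorem, each root $z_1$ of $f(\cdot,w)$ belongs to an edge $E_i$ in the following sense: at $z=(z_1,w)$ the monomials $z^{v_i}$ and $z^{v_{i+1}}$ have the same order of magnitude $M$, and all other $z^{v_l}$ are $o(M)$. Then $a_iz^{v_i}+a_{i+1}z^{v_{i+1}}=o(M)$, and consequently
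\[
z_1\frac{\partial f}{\partial z_1}=(e_i)_1\,a_{i+1}z^{v_{i+1}}+o(M),\qquad f^*=\frac{D_i}{a_i}\,z^{v_{i+1}}+o(M).
\]
Both have exact order $M$. The exponents of $PQ^*$ lie in $2\Delta+(0,\tau-\tau')$, so $PQ^*=O(M^2|w|^{\tau-\tau'})$. Summing the residues, we obtain $\beta_w(P,Q)=O(|w|^{\tau-\tau'})$ both at $0$ and at $\infty$. Since $\tau-\tau'$ is not an integer, (\ref{eq-orth}) follows.

Finally, choose an admissible $w$ with $|w|=1$, and put $g=f(\cdot,w)$. Setting $z_2=w$ maps each $W_\tau$ into the span of the $2\rho$ powers $z_1^m$ with $|m-\sigma|<\rho$, and it takes $\beta_w$ to the form of Lemma \ref{lem-SC}. By (\ref{eq-diag}) and (\ref{eq-orth}), each $W_\tau$ is mapped injectively, and the images are pairwise orthogonal and definite of sign $\varepsilon_j$. Thus
\[
\rho+\nu(g)\ \ge\sum_{\varepsilon_j=1}n_j,\qquad\rho-\nu(g)\ \ge\sum_{\varepsilon_j=-1}n_j,
\]
where $0\le j\le k-1$. The left sides and the right sides both add up to $2\rho$, so equality holds. Hence $2\nu(g)=\sum\varepsilon_jn_j$, and $\nu(g)$ is the first coordinate of $\nu(f)$.
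\end{proof}

\subsection{A rule of signs for the zeros on the torus}

For arbitrary signs, the right side in Proposition \ref{prop-formula} can be an interior point of $\Delta$. The following estimate restricts the signs.

\begin{proposition}\label{prop-signs}
Let $f$ be generic, and let $2r$ be the number of sign changes in the cyclic sequence $X_1,\ldots,X_{2k}$. Then $f$ has at least $2r-2$ zeros on $\T^2$.
\end{proposition}

\begin{proof}
Let $U$ be the space of all $P\in V(\Delta)$ which vanish on $Z_+\cup Z_0$ and have no exponent in the relative interior of any of $E_1,\ldots,E_k$. By Pick's formula, $\dim V(\Delta)=N+1+\sum_{j=1}^k\ell_j$. We impose $N+\frac12\#Z_0+\sum_{j=1}^k(\ell_j-1)$ conditions, so
\begin{equation}\label{eq-dimU}
\dim U\ge k+1-\tfrac12\#Z_0.
\end{equation}

For $B\in\C^2$ put $\kappa B=(\overline{B_2},\overline{B_1})$, so that $A_{j+k}=\kappa A_j$. For a linear form $\lambda$ on $\C^2$ put $\lambda^*(B)=\overline{\lambda(\kappa B)}$. Let $P\in U$ have the coefficient $x_j$ at $v_j$. Since $d_j\ne0$, there is a unique linear form $\lambda_j$ with
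\[
\lambda_j(A_j)=x_j,\qquad\lambda_j(A_{j+k})=x_{j+k}.
\]
We have $\lambda_{j+k}=\lambda_j$, and the coefficient of $P^*$ at $v_j$ is $\lambda_j^*(A_j)$. Set $\delta_j=\lambda_{j+1}-\lambda_j$ and
\[
S_j(\lambda,\mu)=\tfrac12\big(\lambda(A_j)\mu(A_{j+1})+\lambda(A_{j+1})\mu(A_j)\big),\qquad
\omega_j(\delta)=\re\frac{S_j(\delta,\delta^*)}{D_j}.
\]
Each $\omega_j$ is a Hermitian form in $\delta$. We claim that
\begin{equation}\label{eq-norm}
\|P\|^2-\sum_{j=1}^{2k}|x_j|^2=\sum_{j=1}^kX_j\,\omega_j(\delta_j).
\end{equation}

To see this, apply Lemma \ref{lem-noether} to $G=PP^*$. Its coefficient at $2v_j$ is $\lambda_j(A_j)\lambda_j^*(A_j)$, so there are $t_j\in\C$ with
\[
y_j=\tfrac12\big(\lambda_j(A_j)\,\lambda_j^*+\lambda_j^*(A_j)\,\lambda_j\big)+t_j[\,\cdot\,,A_j].
\]
One of $P$ and $P^*$ has no exponent in the relative interior of $E_j$. Thus the coefficient of $G$ at $v_j+v_{j+1}$ is
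\[
\lambda_j(A_j)\lambda^*_{j+1}(A_{j+1})+\lambda^*_j(A_j)\lambda_{j+1}(A_{j+1})
=S_j(\lambda_j,\lambda_{j+1}^*)+S_j(\lambda_j^*,\lambda_{j+1})+D_j\eta_j,
\]
where $\eta_j=\frac12\big(\det(\lambda_j,\lambda_{j+1}^*)+\det(\lambda_j^*,\lambda_{j+1})\big)$ satisfies $\eta_{j+k}=\eta_j$. By (\ref{eq-coeff}), the same coefficient equals
\[
S_j(\lambda_j,\lambda_j^*)+S_j(\lambda_{j+1},\lambda_{j+1}^*)+(t_{j+1}-t_j)D_j.
\]
Hence $t_{j+1}-t_j=\eta_j-S_j(\delta_j,\delta_j^*)/D_j$. Moreover,
\[
y_j(A_{j+k})=\tfrac12\big(|x_j|^2+|x_{j+k}|^2\big)-t_jd_j.
\]
Using (\ref{eq-coeff}), (\ref{eq-X}) and summation by parts, we find that the left side of (\ref{eq-norm}) is
\[
-\sum_{j=1}^{2k}t_jd_j=-\frac12\sum_{j=1}^{2k}X_j(t_{j+1}-t_j)=\frac12\sum_{j=1}^{2k}X_j\frac{S_j(\delta_j,\delta_j^*)}{D_j}.
\]
Here the $\eta_j$ have cancelled because $X_{j+k}=-X_j$. Passing from $j$ to $j+k$ conjugates $S_j(\delta_j,\delta_j^*)$ and replaces $D_j$ by $-\overline{D_j}$. This proves (\ref{eq-norm}).

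We now compute the signature of $\omega_j$, i.e.\ the number of positive minus the number of negative squares. It depends only on the lines spanned by $A_j$ and $A_{j+1}$. It is also unchanged by the group $SU(1,1)$, which commutes with $\kappa$ and preserves the determinant and the form $|B_1|^2-|B_2|^2$. If $d_j>0$, we may therefore assume $A_j=(1,0)$ and $A_{j+1}=(c,1)$. For $\delta(B)=\xi_1B_1+\xi_2B_2$ we then get
\[
2\omega_j(\delta)=|\xi_1|^2+|\xi_2|^2+2\re(c\,\xi_1\overline{\xi_2}).
\]
If $d_j<0$, we may assume $A_j=(0,1)$ and $A_{j+1}=(1,c)$, and we get
\[
2\omega_j(\delta)=-|\xi_1|^2-|\xi_2|^2-2\re(c\,\overline{\xi_1}\xi_2).
\]
In both cases $|c|<1$ if $d_jd_{j+1}<0$, and $|c|>1$ otherwise. So $\omega_j$ is non-degenerate of signature $\sgn d_j-\sgn d_{j+1}$.

It follows that the right side of (\ref{eq-norm}) is a non-degenerate Hermitian form $\Omega$ in $(\delta_1,\ldots,\delta_k)\in\C^{2k}$, of signature
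\[
\sum_{j=1}^k\varepsilon_j(\sgn d_j-\sgn d_{j+1})=\sum_{j=1}^k(\varepsilon_j-\varepsilon_{j-1})\sgn d_j=-2r.
\]
For the last equality, note that $\varepsilon_j\ne\varepsilon_{j-1}$ for $r$ of these indices, and that then $\varepsilon_j-\varepsilon_{j-1}=-2\sgn d_j$ by (\ref{eq-X}). Thus $\Omega$ has $k-r$ positive squares.

The left side of (\ref{eq-norm}) is non-negative. Hence $\Omega\ge0$ on the image of the linear map $U\to\C^{2k}$, $P\mapsto(\delta_1,\ldots,\delta_k)$, and this image has dimension at most $k-r$. If $P$ is in the kernel, all $\lambda_j$ equal one form $\xi_1B_1+\xi_2B_2$. Then $P-\xi_1f-\xi_2f^*$ is an element of $U$ without terms at the vertices, and it is zero by (\ref{eq-norm}). So $\dim U\le k-r+2$, and the proposition follows from (\ref{eq-dimU}).
\end{proof}

Combining the two propositions, we obtain the following result, in which $f$ need not be generic and some $a_j$ may be zero.

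\begin{theorem}\label{thm-winding}
Let $v_1,\ldots,v_{2k}$ be the vertices, in cyclic order, of a convex lattice polygon which is symmetric about the origin. If $f=\sum a_jz^{v_j}$ has no zeros on $\T^2$, then $\nu(f)$ is a vertex $v_i$ with $a_i\ne0$. It is the unique vertex such that any $k$ consecutive vertices including it carry more than half of the total mass $\sum|a_j|^2$.
\end{theorem}

\begin{proof}
Assume first that $f$ is generic. Since $X_{j+k}=-X_j$, the sequence $(X_j)$ has at least two sign changes, and by Proposition \ref{prop-signs} it has exactly two. So there is an $i$ such that $X_j>0$ precisely for $j=i-k,\ldots,i-1$. Proposition \ref{prop-formula} gives
\[
\nu(f)=\tfrac12(e_{i-k}+\ldots+e_{i-1})=\tfrac12(v_i-v_{i-k})=v_i.
\]

In general, all polynomials near $f$ have no zeros on $\T^2$ and have the same winding vector as $f$. By Remark \ref{rem-generic}, this vector is a vertex $v_i$, and $X_{i-k},\ldots,X_{i-1}$ are non-negative in a neighbourhood of $f$. Each $X_j$ is a non-degenerate indefinite Hermitian form in the coefficients, so it takes negative values near each of its zeros. Hence $X_{i-k},\ldots,X_{i-1}$ are positive at $f$. This is the stated condition on the masses, and it determines $i$. Finally, $2d_i=X_{i-1}-X_i>0$, so $a_i\ne0$.
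\end{proof}

\section{Maximally sparse polynomials with solid amoebas}\label{sec-solid}

\subsection{Symmetrisable sets in the plane}

Since Theorem \ref{thm-winding} allows zero coefficients, it applies to many polygons without symmetry.

\begin{definition}
A finite subset of $\R^2$ is \emph{symmetrisable} if it is contained in the vertex set of a centrally symmetric convex polygon, with arbitrary real centre and vertices.
\end{definition}

\begin{corollary}\label{cor-sym}
Let $\mathcal A\subset\Z^2$ be symmetrisable. If $f\in V(\mathcal A)$ has no zeros on $\T^2$, then $\nu(f)\in\mathcal A$.
\end{corollary}

\begin{proof}
Let $c$ be the centre, so that $\mathcal A\cup(2c-\mathcal A)$ is in convex position. If $\mathcal A$ meets $2c-\mathcal A$, then $c$ is rational. Otherwise we can move $c$ to a nearby rational point without destroying convex position. If the union is collinear, we add a pair of rational points symmetric about $c$. For a suitable integer $m>0$, Theorem \ref{thm-winding} now applies to $z^{-mc}f(z_1^m,z_2^m)$, whose winding vector is $m(\nu(f)-c)$.
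\end{proof}

\begin{lemma}\label{lem-sym}
A finite set is symmetrisable if
\begin{enumerate}
\item[(a)] it lies on an ellipse, or
\item[(b)] it lies on the graph of a strictly convex function in some affine coordinates, or
\item[(c)] it consists of at most five points in convex position.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we may assume that there are at least three points. In (a) we reflect them in the centre of the ellipse. In (b) we reflect them in a point which lies far above the graph, halfway between the leftmost and the rightmost point.

In (c) we may add points until there are five. They lie on a non-degenerate conic. A parabola and a single branch of a hyperbola are covered by (b), so it remains to exclude that both branches of a hyperbola are used. In that case we would have four points $(x_i,1/x_i)$ with $x_1<0<x_2<x_3<x_4$, in suitable coordinates. Their affine dependence has the coefficients $x_i/\prod_{j\ne i}(x_i-x_j)$, with signs $+,+,-,+$. This contradicts convex position.
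\end{proof}

\begin{remark}
The frequencies of a Laplace eigenfunction on a flat two-dimensional torus lie on an ellipse. So if a complex eigenfunction has no zeros, then as a map to $\C^*$ it is homotopic to one of the plane waves which occur in it.
\end{remark}

\subsection{Projections of polytopes with few vertices}

We use the following theorem of Finsler and Calabi (see \cite{Cal}): if two real quadratic forms in at least three variables have no common non-trivial zero, then some linear combination of them is positive definite.

\begin{lemma}\label{lem-project}
Let $\mathcal A\subset\Z^n$ be the vertex set of an $n$-dimensional polytope, with $n\ge1$ and $\#\mathcal A\le n+3$. Then there is a non-zero linear map $\pi:\Z^n\to\Z^2$ such that $\pi(\mathcal A)$ is symmetrisable.
\end{lemma}

We do not require $\pi$ to be injective on $\mathcal A$.

\begin{proof}
It suffices to find a non-constant rational affine map with this property. For $n\le2$ we can use Lemma \ref{lem-sym}(c), so let $n\ge3$.

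The affine dependences $\gamma=(\gamma_v)$ of $\mathcal A$ form a space of dimension at most two. Each of them defines a quadratic form
\[
Q_\gamma(x)=\sum_{v\in\mathcal A}\gamma_v\,x(v)^2
\]
on the $n$-dimensional space of affine functions $x$ modulo constants.

Assume first that no $Q_\gamma$ is positive definite. Then all $Q_\gamma$ vanish at some non-constant $x$. This means that $x^2$ agrees on $\mathcal A$ with an affine function $y$, so $(x,y)$ maps $\mathcal A$ into a parabola. The affine functions which are constant on each level set of $x|_{\mathcal A}$ form a rational subspace containing $x$ and $y$. We replace $x$ and $y$ by nearby rational elements of this subspace. The image points then still have distinct first coordinates and strictly increasing slopes between them, and Lemma \ref{lem-sym}(b) applies.

Now assume that $Q_\gamma$ is positive definite. The points with $\gamma_v>0$ span $\R^n$ affinely, because $Q_\gamma(x)\le0$ if $x$ vanishes on them. At least two points have $\gamma_v<0$, because $\mathcal A$ is in convex position. So $\mathcal A$ consists of the vertices of a simplex, where $\gamma$ is positive, and two further points $p$ and $p'$. Let $(\alpha_i)$ and $(\alpha_i')$ be their barycentric coordinates. With $\mu=-\gamma_p>0$ and $\mu'=-\gamma_{p'}>0$ we have
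\begin{equation}\label{eq-pos}
\mu\alpha_i+\mu'\alpha_i'>0\qquad\text{for all }i.
\end{equation}
Thus $I_1=\{i\;|\;\alpha_i\le0\}$ and $I_2=\{i\;|\;\alpha'_i\le0\}$ are disjoint. Let $I_0$ consist of the remaining indices, and let $x_l$ be the sum of the barycentric coordinate functions with index in $I_l$. Since $p$ and $p'$ lie outside the simplex,
\[
x_1(p)<0<x_2(p),\qquad x_2(p')<0<x_1(p').
\]
If $I_0$ were empty, we would have $x_1(p')>1$. Then $x_1(x_1-1)$ would be zero at the vertices of the simplex and positive at $p$ and $p'$, which gives $Q_\gamma(x_1)<0$. So $I_0$ is not empty, and $x_0$ is positive at $p$ and $p'$.

The rational map $(x_0,x_1,x_2)$ sends the vertices of the simplex to the vertices of a triangle. Together with the images of $p$ and $p'$ we get five points in a plane. Their affine dependences have the entries
\[
b\,x_l(p)+b'x_l(p')\quad(l=0,1,2),\qquad-b,\qquad-b'.
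\]
For $(b,b')\ne(0,0)$, at least two entries are positive. This is clear if $b,b'<0$. If $b<0\le b'$, we take $-b$ and the entry $l=1$, and the case $b'<0\le b$ is symmetric. If $b,b'\ge0$, the entry $l=0$ is positive, and by (\ref{eq-pos}) so is the entry $l=2$ if $b/\mu\ge b'/\mu'$, and the entry $l=1$ otherwise. Hence the five points are in convex position, and Lemma \ref{lem-sym}(c) applies.
\end{proof}

We now have everything we need for the main result.

\begin{theorem}\label{thm-solid}
Let $f$ be a maximally sparse Laurent polynomial in $n$ variables with Newton polytope $\Delta$. The amoeba of $f$ is solid in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$ and $\Delta$ is centrally symmetric;
\item[(b)] more generally, some linear map $\pi:\Z^n\to\Z^2$ sends the vertices of $\Delta$ injectively onto a symmetrisable set;
\item[(c)] $f$ has at most $\dim\Delta+3$ terms.
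\end{enumerate}
\end{theorem}

For instance, (b) covers all polygons inscribed in an ellipse or a parabola, and all cyclic polytopes with vertices of the form $(t,t^2,\ldots,t^n)$.

\begin{proof}
By Section \ref{sec-amoebas}, we may assume that $f$ has no zeros on $\T^n$, and we have to show that $\nu(f)$ is a vertex. If $\pi$ is any linear map which sends the vertex set to a symmetrisable set, then Lemma \ref{lem-face}(a) and Corollary \ref{cor-sym} show that $\pi(\nu(f))$ is a vertex of $\pi(\Delta)$. So $\nu(f)$ lies in the face $\Gamma$ of $\Delta$ over this vertex. In case (b) this face is a vertex, and (a) is a special case of (b).

For (c) we use induction on $\dim\Delta$, the case of a point being trivial. After dividing by a monomial and changing coordinates, we may assume $\dim\Delta=n\ge1$. For the map $\pi$ of Lemma \ref{lem-project}, the face $\Gamma$ is proper. At least $n-\dim\Gamma$ vertices lie outside $\Gamma$, so $f_\Gamma$ has at most $\dim\Gamma+3$ terms. By Lemma \ref{lem-face}(b) and induction, $\nu(f)=\nu(f_\Gamma)$ is a vertex.
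\end{proof}

\section{The role of the hypotheses}\label{sec-limits}

We close with two examples which delimit our results. Both use the polynomials
\[
u=\frac{z_1+z_2+z_1^2+z_2^2+z_1^2z_2+z_1z_2^2}{z_1z_2},\qquad p=\frac{1+z_1^3+z_2^3}{z_1z_2}.
\]
The exponents of $p$ are the vertices of a triangle $K$ with the origin in its interior. Those of $u$ are the six other lattice points on the boundary of $K$. On $\T^2$ we have $u=|1+z_1+z_2|^2-3$ and $p=(1+z_1+z_2)^3/(z_1z_2)-3u-6$, so that
\begin{equation}\label{eq-cubic}
\re p\le(u+3)^{3/2}-3u-6.
\end{equation}

The first example shows that, for arbitrary polygons, solidity cannot be deduced from the absence of interior exponents alone.

\begin{example}
Let $f=p+3iu$. Where $f$ is real on $\T^2$, we have $|u|=|\im p|/3\le1$. The right side of (\ref{eq-cubic}) is convex in $u$ and negative at $u=\pm1$. Hence $f$ omits the ray $[0,\infty)$ on $\T^2$, and $\nu(f)=0$. So the complement of the amoeba has a component whose order is an interior point of $K$, although all exponents of $f$ lie on the boundary.
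\end{example}

The second example shows that Theorem \ref{thm-solid} needs some condition on $\Delta$, and that central symmetry is not enough in high dimension.

\begin{example}
We use five more variables $s,y_1,\ldots,y_4$. With $h$ running from $1$ to $4$, we put $c_h=\frac{8}{25}(5-h)$ and
\begin{align*}
H&=u\cdot(s-s^{-1}),&J&=\sum c_h(y_h-y_h^{-1}),\\
\varphi&=\sum c_hs^{2h},&W&=1+r\sum s^{2h}y_h.
\end{align*}
For small positive $r$ and $\epsilon$ we consider
\[
f=\Big(H+\frac{\epsilon}{r}J\Big)\,W+\epsilon\,(\varphi-p).
\]

On $\T^7$ the functions $H$ and $J$ are purely imaginary, and
\[
1+\tfrac54\re\varphi=\tfrac15\,|1+s^2+s^4+s^6+s^8|^2.
\]
Where $u=0$, this and (\ref{eq-cubic}) give $\re(\varphi-p)\ge6-3\sqrt3-\frac45>0$. Where $s^2=1$, we have $\re(\varphi-p)\ge\frac{16}5-3>0$. So we can fix $r<\frac14$ and an open neighbourhood of $\{H=0\}$ on which
\[
\re(f/W)=\epsilon\re\big((\varphi-p)/W\big)>0
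\]
for all $\epsilon>0$. For small $\epsilon$ we have $\im(f/W)\ne0$ outside this neighbourhood. Then $f/W$ omits $(-\infty,0]$. As $\re W>0$, the polynomial $f$ has no zeros on $\T^7$, and $\nu(f)=0$.

We have $f=HW-\epsilon p+\epsilon g$, where the terms of $\varphi$ have cancelled in
\[
g=\frac Jr+\sum_{h,l}c_hs^{2l}y_ly_h-\sum_{h\ne l}c_hs^{2l}y_ly_h^{-1}.
\]
In particular, $f$ has no constant term. Let us check that all its exponents are vertices of its Newton polytope $\Delta$, which projects onto $K$.

The exponents of $p$ are the only ones over the vertices of $K$. The exponents of $(s-s^{-1})W$ form the vertex set $\mathcal B$ of a prism over a simplex, and $0\in\conv\mathcal B\setminus\mathcal B$. The face of $\Delta$ over an edge of $K$ is affinely isomorphic to
\[
\conv\big((\{0,3\}\times\{0\})\cup(\{1,2\}\times\mathcal B)\big).
\]
For $b\in\mathcal B$, a linear form which is maximal on $\conv\mathcal B$ only at $b$ cuts out the edge $[1,2]\times\{b\}$ of this face. So the exponents of $HW$ are vertices.

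For $g$, write $\tau,\eta_1,\ldots,\eta_4$ for the exponents of $s,y_1,\ldots,y_4$, and let $h\ne l$. The linear forms $\pm\eta_h-\frac34\tau$, $\eta_l$ and $\eta_l-2\eta_h$ are maximal on $\Delta$ only at the exponents of $y_h^{\pm1}$, $s^{2l}y_l^2$ and $s^{2l}y_ly_h^{-1}$, respectively. The form $\eta_l+\eta_h$ is maximal on a parallelogram whose vertices are the exponents of $s^{2l}y_l^2$, $s^{2l}y_ly_h$, $s^{2h}y_h^2$ and $s^{2h}y_ly_h$.

Thus $f$ is maximally sparse, and the order $0$ is not a vertex. This contradicts the general statement announced in \cite{Nis07} and \cite{Nis26}. The polynomial $z_0f+z_0^{-1}f^*$ in eight variables is maximally sparse with a centrally symmetric Newton polytope. Its amoeba is not solid either, since the order $(1,0,\ldots,0)$ occurs for large $|z_0|$.
\end{example}

\end{document}
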